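\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\cal F}}
\newcommand{\Lm}{{\cal L}_m}
\newcommand{\M}{{\cal M}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\begin{frontmatter}

\title{On the computability of the growth rates of Dejean words and of all
power-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the growth rate of Dejean words can be computed with any
prescribed precision for every alphabet. The same holds for every infinite
power-free language with a rational exponent, including all exponents less
than~2. For a fixed language of exponential growth, the precision
$\varepsilon$ is reached in time polynomial in $1/\varepsilon$, and a uniformly
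random word can be generated in expected polynomial time. We also show that,
wherever the growth is exponential, the growth rate is a strictly increasing
function of the exponent which increases only by jumps at rational points.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Sigma$ be an alphabet of $k\ge2$ letters. For a word $w$ over $\Sigma$ we
write $|w|$ for its length, $w[i]$ for its $i$-th letter, and $w[i:j]$ for its
{\it factor} $w[i]\cdots w[j]$. The word has a {\it period} $p\ge1$ if any two
of its letters at distance $p$ are equal. Its {\it exponent} is $|w|/p$ for the
least such $p$. If $W$ is a set of words, $W(n)$ stands for the set of its
words of length $n$. When $W$ is closed under taking factors, the numbers
$|W(n)|^{1/n}$ converge to their infimum, the {\it growth rate} of $W$.

For a real $\beta>1$, let $\F_\beta$ consist of the words without factors of
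exponent greater than $\beta$, and let $\F^-_\beta$ consist of the words without
factors of exponent at least $\beta$. These are the {\it power-free languages
with the bound} $\beta$. We denote their growth rates by $\gamma(\beta)$ and
$\gamma^-(\beta)$. The least $\beta$ for which $\F_\beta$ is infinite is the
{\it repetition threshold} $\varphi_k$. It equals $7/4$ for $k=3$, $7/5$ for
$k=4$, and $k/(k-1)$ otherwise. This was conjectured by Dejean~\cite{Dejean}
and proved in a long series of papers, ending with~\cite{Carpi,CR,Rao}. The
words of $\F_{\varphi_k}$ are called {\it Dejean words}, and we write
$\gamma^{\langle k\rangle}=\gamma(\varphi_k)$. By~\cite{Ochem,KR,TS,CMR}, we have
$\gamma^{\langle k\rangle}>1$ for all $k\ge3$ outside $\{12,14,\ldots,26\}$.

Upper bounds on a growth rate are obtained by prohibiting only short
repetitions, and they converge to the true value~\cite{Shur10}. Lower bounds
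are much harder. Kolpakov~\cite{Kol} found a method which gave sharp lower
bounds in several cases, and Shur~\cite{Shur09} developed it for $\beta\ge2$.
Kolpakov and Rao~\cite{KR} adapted it to Dejean words and determined
$\gamma^{\langle k\rangle}$ within $0.005$ for $5\le k\le10$. They expected that
lower bounds could be computed for every $k$ with $\gamma^{\langle k\rangle}>1$.
However, these methods need a numerical inequality to hold, and nothing
guarantees that it will. Bui and Rosenfeld~\cite{BR}, following
Pavlov~\cite{Pavlov}, proved that the growth rate is computable under an
explicit condition saying that the prohibited words are sparse. It holds, for
example, for square-free words over five letters, but fails for Dejean words.
Shur~\cite[Problems PF3 and PF4]{ShurD} asked for universal algorithms
estimating the growth rates of power-free languages from both sides, and for a
description of the growth rate as a function of $k$ and $\beta$.

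In this paper we give one algorithm which computes the growth rate, with any
precision, for all $k$ and all rational $\beta$. We also describe the dependence
on $\beta$: in the range of exponential growth, $\gamma(\beta)$ is strictly
increasing, and its increments are the sums of its jumps. For the proof we
determine the form of the asymptotics of the number of words, and this also
yields polynomial algorithms for approximate counting and uniform generation.
The theorems are stated in Section~\ref{results}. No computer calculation is
used.

As in~\cite{Kol,KR}, short repetitions are handled by a matrix. Instead of
bounding the loss caused by long repetitions, we compute it exactly by the
cluster method of Goulden and Jackson~\cite{GJ}, which Noonan and
Zeilberger~\cite{NZ} applied to finite sets of squares. The main point is that
the resulting infinite series converges in a disc larger than the disc of
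convergence of the generating function of the language. The reason is that the
minimal prohibited words have a smaller growth rate than the language. This
growth rate was studied in~\cite{BMRS}. Buzzi~\cite{Buzzi} mentioned the same
condition and, under a stronger one, obtained meromorphic continuations of zeta
functions of subshifts.

\section{Estimation for the number of power-free words}

\subsection{General}

We fix a power-free language $\F$ with a bound $\beta$, and a rational number
$\beta_0$ such that $1<\beta_0\le\beta$. Let $S(n)=|\F(n)|$, let $\gamma$ be the
growth rate of $\F$, and let $F(z)=\sum_{n\ge0}S(n)z^n$. Thus $S(n)\ge\gamma^n$
for all $n$. Denote by $\M$ the set of {\it minimal prohibited words}, that is,
the words outside $\F$ all of whose proper factors are in $\F$. Put
$$
M_m(y)=\sum_{\ell>m}|\M(\ell)|\,y^\ell .
$$

\begin{proposition}\label{minimal}
If $0<y\le y_1<1$, then $M_m(y)\le (y/y_1)^mF(y_1^{\beta_0})$.
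\end{proposition}

\begin{proof}
Let $f\in\M$ have the least period $p$. Then $|f|\ge\beta_0p>p$, so the word
$u=f[1:p]$ is in $\F$. It determines $f$, since $f$ is the shortest prefix of
$uuu\cdots$ outside $\F$. For $|f|>m$ we have
$y^{|f|}\le(y/y_1)^my_1^{\beta_0|u|}$, and it remains to sum over $u$.
\end{proof}

If $\gamma>1$, we can take $y=y_1$ strictly between $1/\gamma$ and
$\gamma^{-1/\beta_0}$. This gives
\begin{equation}
|\M(\ell)|=O(\mu^\ell)\quad\mbox{for some }\mu<\gamma.
\label{gap}
\end{equation}

For $m\ge1$, let $\Lm$ be the set of words of length at least $m$ whose factors
of length $m$ all belong to $\F$. By a {\it mark} of a word $w\in\Lm$ we mean an
interval $[a,b]$ such that $w[a:b]\in\M$. Every mark has more than $m$
positions, and $w\in\F$ if and only if $w$ has no marks. A maximal family of
pairwise disjoint marks gives a factorization
\begin{equation}
w=g_0f_1g_1\cdots f_rg_r,\qquad g_i\in\F,\quad f_i\in\M,\quad |f_i|>m.
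\label{fact}
\end{equation}

\subsection{An exact recurrence}

Let $w\in\Lm(n)$ where $n>m$. We say that a mark $[a,b]$ {\it bridges} a number
$j$ if $a\le j$ and $b>j+m$. A mark which does not bridge $j$ is contained in
exactly one of the intervals $[1,j+m]$ and $[j+1,n]$. A set of marks is
{\it complete} if each of the numbers $1,\ldots,n-m-1$ is bridged by one of its
members. We define
$$
c(w)=\sum_{T\ {\rm complete}}(-1)^{|T|},
$$
and put $c(w)=0$ for $w\notin\Lm$. Let $\chi$ be the indicator function of $\F$.
Note that $c(w)=\chi(w)$ if $|w|=m+1$.

\begin{proposition}
For any word $w$ of length $n>m$,
\begin{equation}
\chi(w)=\sum_{j=1}^{n-m}c(w[1:j+m])\,\chi(w[j+1:n]).
\label{rec}
\end{equation}
\end{proposition}

\begin{proof}
If $w\notin\Lm$, all terms vanish. Otherwise $\chi(w)=\sum_T(-1)^{|T|}$, where
$T$ runs over all sets of marks. We group these sets by the least
$j\in[1,n-m]$ which they do not bridge. The sets with a given $j$ are exactly
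the unions of a complete set of marks of $w[1:j+m]$ and an arbitrary set of
marks contained in $[j+1,n]$.
\end{proof}

Let $\F(m)=\{w_1,\ldots,w_s\}$. We define matrices $C_j$ for $j\ge1$ and $G_j$
for $j\ge0$, of size $s\times s$. Their entries at the place $(a,b)$ are the
sums of $c(w)$ and of $\chi(w)$ respectively, over the words $w$ of length
$m+j$ with the prefix $w_a$ and the suffix $w_b$. Then $G_0=I$, and (\ref{rec})
gives $G_n=\sum_{j=1}^nC_jG_{n-j}$. So the formal series
$C(z)=\sum_jC_jz^j$ and $G(z)=\sum_jG_jz^j$ satisfy
\begin{equation}
(I-C(z))\,G(z)=I.
\label{inverse}
\end{equation}
We put
$$
Q(z)=\det(I-C(z)).
$$
The coefficients of $Q$ up to $z^n$ are integers determined by the words of
$\F$ of length at most $m+n$. For fixed $k$, $m$ and rational $\beta$, they can
be computed from (\ref{rec}) in time $2^{O(n)}$.

\subsection{Upper bounds for $|c(w)|$}

The following cancellation is well known; it appears, in particular, in the
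theory of Anick's chains~\cite{Anick}.

\begin{lemma}\label{sign}
For any $w$ we have $|c(w)|\le1$.
\end{lemma}

\begin{proof}
The numbers bridged by a mark form an interval, possibly empty. So it is enough
to consider a finite indexed family of subintervals of an integer interval $J$,
and to show that the sum of $(-1)^{|T|}$ over the subfamilies $T$ covering $J$
is $0$ or $\pm1$. We use induction on the size of the family. The claim is
clear if $J$ is empty or if no member contains the first point of $J$.

Suppose two members $J'\subseteq J''$ contain this point. The covers containing
$J''$ cancel in pairs, by adding or removing $J'$. Hence $J''$ can be deleted
without changing the sum. Suppose now that only one member contains the point.
It belongs to every cover. If we delete it, and delete its points from $J$ and
from the other members, the sum only changes its sign.
\end{proof}

Consider rational numbers $0<x<y<y_1<1$ and $R>0$, and integers $t,m\ge1$. We
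call these parameters {\it admissible} if
\begin{equation}
y_1^{\beta_0}\le x,\qquad S(t)x^t<1,\qquad B^2(y/y_1)^m\le\frac12,\qquad
R^2\le xy,
\label{adm}
\end{equation}
where $B=\sum_{i<t}S(i)x^i/(1-S(t)x^t)$. This is a finite check, which involves
only the words of length at most $t$.

If $\gamma>1$, there are admissible parameters with $R>1/\gamma$. Indeed, take
$x$ slightly less than $1/\gamma$, and $y<y_1$ slightly less than
$x^{1/\beta_0}$. Then $\sqrt{xy}$ is close to $\gamma^{-(1+1/\beta_0)/2}$, which
exceeds $1/\gamma$. It remains to take first $t$ and then $m$ large enough.

\begin{lemma}\label{main}
For admissible parameters, $\sum_{|w|\ge m+2}|c(w)|R^{|w|}\le B$.
\end{lemma}

\begin{proof}
Since $S(jt+i)\le S(t)^jS(i)$, we have $F(x)\le B$. Hence
Proposition~\ref{minimal} and (\ref{adm}) give $BM_m(y)\le1/2$.

Let $|w|\ge m+2$ and $c(w)\ne0$. Then $w$ has a complete set of marks, so its
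marks cover all its positions. Choose a minimal covering family and number its
members from left to right. Members whose numbers have the same parity are
disjoint, and one of the two parity classes covers at least half of $w$. Extend
this class to a maximal family of disjoint marks. In the resulting
factorization (\ref{fact}) we have $\sum|f_i|\ge\sum|g_i|$, so
$$
R^{|w|}\le(xy)^{|w|/2}\le x^{\sum|g_i|}\,y^{\sum|f_i|}.
$$
By Lemma~\ref{sign}, the required sum is at most
$\sum_{r\ge1}B^{r+1}M_m(y)^r\le B$.
\end{proof}

Thus, for $|z|<R$, the absolute values in any row of $C(z)$ sum to at most
$k+BR^{-m}$. So $Q$ is analytic in this disc and
\begin{equation}
|Q(z)|\le B_1=(1+k+BR^{-m})^s.
\label{Qbound}
\end{equation}

\begin{proposition}\label{zero}
For admissible parameters, every zero of $Q$ in the disc $|z|<R$ satisfies
$\gamma|z|\ge1$. If $\gamma R>1$, then $F$ is meromorphic in this disc and
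$Q(1/\gamma)=0$.
\end{proposition}

\begin{proof}
If $\gamma|z|<1$, then $G(z)$ converges, and $Q(z)\det G(z)=1$
by~(\ref{inverse}). Further, $F(z)-\sum_{n<m}S(n)z^n$ is the sum of the entries
of $z^mG(z)$. So, by Cramer's rule, $QF$ extends analytically to the whole
disc. Since $S(n)\ge\gamma^n$, the value $F(z)$ tends to infinity as $z$
increases to $1/\gamma$. Hence $Q(1/\gamma)=0$ if $\gamma R>1$.
\end{proof}

\subsection{Getting two-sided bounds for $\gamma$}\label{algorithm}

In this subsection $\beta$ is rational and $\beta_0=\beta$. Take admissible
parameters and a rational $R_1\in(0,R)$. Let $Q_n$ be the Taylor polynomial of
$Q$ of order $n$. By (\ref{Qbound}) and Cauchy's inequalities,
$$
|Q(z)-Q_n(z)|\le\eta_n=\frac{B_1(R_1/R)^{n+1}}{1-R_1/R}
\qquad\mbox{for }|z|\le R_1.
$$
For a rational $r\in(0,R_1)$ we make the following {\it test}. We check whether
$|Q_n|>\eta_n$ on the circle $|z|=r$. If so, we count the zeros of $Q_n$ inside
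the circle. Both operations take time polynomial in the size of the data, by
standard algorithms for univariate polynomials~\cite{BPR}. By Rouch\'e's
theorem, $Q$ has the same number of zeros there. So, by
Proposition~\ref{zero}, the test proves $\gamma>1/r$ if it finds a zero, and
proves $\gamma\le1/r$ if it finds none.

Given $\varepsilon>0$, we run two searches in parallel. The first looks for $n\ge1$
with $S(n)\le(1+\varepsilon)^n$. It succeeds if $\gamma\le1$, and on success we
return the interval $[1,1+\varepsilon]$. The second runs through all admissible
parameters and all $R_1,r,n$ until a test finds a zero. If $\gamma>1$, it
succeeds after a number of steps independent of $\varepsilon$.

Suppose the second search has succeeded with $r=r_0$. We keep its parameters
and its $R_1$. Let $\delta$ be the largest unit fraction not exceeding
$\varepsilon/(2k^2)$, $1/(2k)$ and $R_1-r_0$. For $n=1,2,\ldots$ we test, using
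$Q_n$, all multiples of $\delta/n$ in $(0,R_1)$. We stop when we have proved
$r\le1/\gamma<r'$ with $r'-r\le2\delta$. Then
$0<\gamma-1/r'\le2\delta\gamma^2\le\varepsilon$, and we return the interval
$[1/r',1/r'+\varepsilon]$.

Let us estimate the number of stages. Let $z_1,\ldots,z_\kappa$ be the zeros of
$Q$ in the disc $|z|\le R_1$, with multiplicities. In this disc
$|Q(z)|\ge c_0\prod_i|z-z_i|$ for some $c_0>0$. If $n>\kappa+1$, each of the
intervals $(1/\gamma-\delta,1/\gamma)$ and $(1/\gamma,1/\gamma+\delta)$ contains
a tested number at distance at least $\delta/(2n)$ from all $|z_i|$. The tests
at these two numbers give an answer as soon as
$$
c_0\left(\frac{\delta}{2n}\right)^{\kappa}>2\eta_n.
$$
This happens for some $n=O(\log(1/\delta))$. Hence the algorithm stops, and for
a fixed language with $\gamma>1$ its running time is polynomial in
$1/\varepsilon$.

\subsection{The order of growth of $S(n)$}\label{order}

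From now on we assume $\gamma>1$, and we take admissible parameters with
$R>1/\gamma$. Let $d+1$ be the highest order of a pole of $F$ on the circle
$|z|=1/\gamma$. Subtracting from $F$ its principal parts on this circle, we get
\begin{equation}
\frac{S(n)}{n^d\gamma^n}=\sum_{\omega\in\Omega}a_\omega\omega^n+O(1/n),
\label{expansion}
\end{equation}
where $\Omega$ is a nonempty finite subset of the unit circle and all
$a_\omega\ne0$. In particular, for some constant $K$,
\begin{equation}
S(n)\le K(n+1)^d\gamma^n\qquad(n\ge0).
\label{poly}
\end{equation}

We show that $\Omega$ consists of roots of unity, by adapting the classical
argument of the Perron--Frobenius theory. Let $[u]$ be the set of right-infinite
words with the prefix $u$. For an infinite word $\bx$, put $\chi(\bx)=1$ if all
its factors are in $\F$, and $\chi(\bx)=0$ otherwise. Let $S_u(n)$ be the number
of words of $\F(n)$ with the prefix $u$. Choose a sequence of values of $N$
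along which all the limits
$$
\nu_\omega([u])=\lim\frac1N\sum_{n=1}^N
\frac{S_u(n)}{n^d(\omega\gamma)^n},\qquad\omega\in\Omega\cup\{1\},
$$
exist. They are additive, and
$|\nu_\omega([u])|\le\nu_1([u])\le K\gamma^{-|u|}$ because
$S_u(n)\le S(n-|u|)$. So they define complex measures on infinite words,
concentrated on the set where $\chi=1$. For $\omega\in\Omega$ the total mass of
$\nu_\omega$ is $a_\omega\ne0$.

Let $|\lambda|=\gamma$. We call a complex measure $\nu$ {\it $\lambda$-conformal}
if $|\nu|\le\nu_1$ and, for every letter $a$ and every Borel set $E$,
\begin{equation}
\lambda\,\nu(aE)=\int_E\chi(a\bx)\,d\nu(\bx).
\label{conf}
\end{equation}

\begin{lemma}\label{isconf}
The measure $\nu_\omega$ is $\omega\gamma$-conformal.
\end{lemma}

\begin{proof}
It is enough to take $E=[v]$. For $h\ge|v|$, let $U_h$ be the set of words $u$
of length $h$ with the prefix $v$ such that $au\in\F$. For $n\ge h$, the
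difference $\sum_{u\in U_h}S_u(n)-S_{av}(n+1)$ counts certain words $w\in\F(n)$
such that $aw$ begins with a word of $\M$ longer than $h+1$. By (\ref{poly}) it
is at most $K(n+1)^d\gamma^{n+1}M_{h+1}(1/\gamma)$. Therefore
$$
\Bigl|\sum_{u\in U_h}\nu_\omega([u])-\omega\gamma\,\nu_\omega([av])\Bigr|
\le K\gamma M_{h+1}(1/\gamma).
$$
Letting $h\to\infty$ and using (\ref{gap}), we obtain (\ref{conf}).
\end{proof}

\begin{lemma}\label{confzero}
If there is a nonzero $\lambda$-conformal measure $\nu$, then $Q(1/\lambda)=0$.
\end{lemma}

\begin{proof}
For $h\ge0$ define a measure $\nu^{(h)}$ by
$$
\int g\,d\nu^{(h)}=\lambda^{-h}\sum_{|v|=h}\int g(v\bx)\,d\nu(\bx).
$$
Iterating (\ref{conf}), we get
$\lambda^{|v|}\nu(vE)=\int_E\chi(v\bx)\,d\nu(\bx)$. Hence
$$
\chi(\bx[j+1:\infty])\,d\nu^{(h)}(\bx)=d\nu^{(j)}(\bx)\qquad(0\le j\le h).
$$
Also $|\nu^{(h)}|([w])\le K\gamma^{-|w|}$ for $|w|\ge h$, and
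$\sum_w|c(w)|\gamma^{-|w|}$ converges by Lemma~\ref{main}. So
$|\nu^{(h)}|$-almost every $\bx$ has only finitely many prefixes $w$ with
$c(w)\ne0$. For such $\bx$, equality (\ref{rec}) gives in the limit
$$
\chi(\bx)=\sum_{j\ge1}c(\bx[1:j+m])\,\chi(\bx[j+1:\infty]).
$$
Integrate this over $[u]$, where $|u|\ge m$, with respect to $\nu^{(h)}$. The
terms with $j>h$ contribute at most $K\sum_{|w|>h+m}|c(w)|\gamma^{-|w|}$ in
absolute value. Letting $h\to\infty$, we obtain
$$
\nu([u])=\sum_{j\ge1}\ \sum_{|w|=j+m}c(w)\,\nu^{(j)}([u]\cap[w]).
$$
If $[u]\cap[w]$ is nonempty, the last factor is $\lambda^{-j}\nu([v])$, where $v$
is the longer of $u,w$ without its first $j$ letters. Thus
$|v|=\max(m,|u|-j)$. Taking $|u|=m$, we see that the vector
$\xi=(\nu([w_1]),\ldots,\nu([w_s]))$ satisfies $\xi=C(1/\lambda)\xi$. If $\xi$
were zero, induction on $|u|$ would give $\nu=0$. So $I-C(1/\lambda)$ is
singular.
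\end{proof}

Let $\omega\in\Omega$, and write $d\nu_\omega=\psi\,d\nu_1$ with $|\psi|\le1$.
Comparing (\ref{conf}) for $\nu_\omega$ and for $\nu_1$, we get
$\omega\psi(a\bx)=\psi(\bx)$ for $\nu_1$-almost all $\bx$ with $\chi(a\bx)=1$.
Consequently, for every $r\ge1$, the nonzero measure $\psi^r\,d\nu_1$ is
$\omega^r\gamma$-conformal. By Lemma~\ref{confzero}, all the points
$1/(\omega^r\gamma)$ are zeros of $Q$. Since $Q$ has finitely many zeros on this
circle, $\omega$ is a root of unity.

So the sum in (\ref{expansion}) is a periodic function of $n$. It is
nonnegative and not identically zero. Since $S(n+1)\le kS(n)$, one zero value
would force all the following values to be zero. Hence all its values are
positive.

\subsection{Upper bound for $|\Lm(n)|$}\label{approx}

In this subsection $m$ is arbitrary. By (\ref{fact}), for $0<z<1/\gamma$,
$$
\sum_n|\Lm(n)|z^n\le\sum_{r\ge0}F(z)^{r+1}M_m(1/\gamma)^r.
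$$
Here $F(z)=O((1-\gamma z)^{-d-1})$ by (\ref{poly}), and
$M_m(1/\gamma)=O((\mu/\gamma)^m)$ by (\ref{gap}). So the series converges when
$1-\gamma z$ exceeds a constant multiple of $(\mu/\gamma)^{m/(d+1)}$. Hence the
growth rate $\gamma_m$ of $\Lm$ satisfies
\begin{equation}
0\le\gamma_m-\gamma=O\bigl((\mu/\gamma)^{m/(d+1)}\bigr).
\label{rate}
\end{equation}

In the same way, since $\sum_{i\le n}S(i)\gamma^{-i}\le K(n+1)^{d+1}$ and
$\gamma^n\le S(n)$, we have for $n\ge m$
\begin{equation}
0\le\frac{|\Lm(n)|}{S(n)}-1\le
\sum_{r\ge1}\bigl(K(n+1)^{d+1}\bigr)^{r+1}M_m(1/\gamma)^r.
\label{count}
\end{equation}
The right-hand side is at most $\varepsilon$ for some
$m=O(\log(n/\varepsilon))$.

\subsection{Small changes of the bound}\label{small}

\begin{lemma}\label{stable}
There are $h$, $K_1$ and $\theta<1$ with the following property. Let $\F'$ and
$\F''$ be power-free languages with bounds at least $\beta_0$. Suppose they
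coincide with $\F$ up to the length $h$, and with each other up to the length
$n$. Then their growth rates satisfy $|\gamma'-\gamma''|\le K_1\theta^n$.
\end{lemma}

\begin{proof}
We may assume $n\ge h$. Fix admissible parameters for $\F$ and a number $R_1$
with $1/\gamma<R_1<R$. If $h\ge\max(t,m)$, the same parameters are admissible
for $\F'$ and $\F''$, and the corresponding functions $Q'$, $Q''$ satisfy
(\ref{Qbound}) with the same $B_1$. By the Schwarz lemma, for $|z|\le R_1$,
$$
|Q'-Q''|\le2B_1(R_1/R)^{n-m},\qquad |Q'-Q|\le2B_1(R_1/R)^{h-m}.
$$
Take a closed disc $U$ with the centre $1/\gamma$ and a radius $\rho<1/2$,
contained in $|z|<R_1$, such that $|Q|\ge2c_1>0$ on its boundary. Let
$\kappa\ge1$ be the number of zeros of $Q$ in $U$. For large $h$ we have
$|Q'-Q|<c_1$ on $U$, so $Q'$ also has $\kappa$ zeros $z_1,\ldots,z_\kappa$
there. By the minimum modulus principle,
$$
|Q'(z)|\ge c_1\prod_i|z-z_i|\qquad(z\in U).
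$$
Proposition~\ref{zero} gives $1/\gamma'\le|z_i|\le1/\gamma+\rho$ for every $i$.
Also $\gamma'\le S(h)^{1/h}$. So $1/\gamma'\in U$ for large $h$, and likewise
$1/\gamma''\in U$.

Since $Q''(1/\gamma'')=0$, some $z_i$ is at distance $O(\theta^n)$ from
$1/\gamma''$, where $\theta=(R_1/R)^{1/\kappa}$. Hence
$1/\gamma'\le1/\gamma''+O(\theta^n)$. The lemma follows by symmetry, since
$\gamma',\gamma''\le k$.
\end{proof}

\subsection{Insertion of long repetitions}\label{insert}

Let now $\F=\F_\beta$ and $\F'=\F_{\beta'}$, where $\beta'>\beta$ and
$\gamma=\gamma(\beta)>1$. We will prove that $\gamma(\beta')>\gamma$.

Let $Y$ be the set of two-sided infinite words with all factors in $\F$. A
language closed under taking factors has the same growth rate as its two-sided
extendable part~\cite{Shur08}. So, by the variational principle~\cite{Walters},
there is an ergodic shift-invariant probability measure $P$ on $Y$ with the
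entropy $\log\gamma$. We write $P(u)$ for the probability of seeing $u$ at a
given place. We use the Shannon--McMillan--Breiman theorem in the following
form (see~\cite{Lind}): if $J_n$ is one of the sequences of intervals $[1,n]$,
$[-n,0]$, $[-n,n]$, then almost surely
\begin{equation}
P(\bx[J_n])=\gamma^{-(1+o(1))|J_n|}.
\label{smb}
\end{equation}

\begin{lemma}\label{distinct}
Let $\bx,\by,\by'$ be independent words with the distribution $P$. Almost
surely, for every integer $D\ge1$ and all large enough $\ell$, no word of length
$\ell$ has two different occurrences in the three words $\bx[-D\ell:D\ell]$,
$\by[-D\ell:D\ell]$, $\by'[-D\ell:D\ell]$.
\end{lemma}

\begin{proof}
Put $n=2D\ell+1$. A triple of words from $\F(n)$ with two such occurrences is
determined by their positions and by the four words which remain when the
later occurrence is deleted. By (\ref{poly}), there are at most
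$n^{O(1)}\gamma^{3n-\ell}$ such triples. Consider those in which each word has
probability at most $\gamma^{-n+n/(12D)}$. Their total probability is at most
$n^{O(1)}\gamma^{-\ell/2}$. It remains to apply the Borel--Cantelli lemma
and~(\ref{smb}).
\end{proof}

For a word $v$ with $P(v)>0$, denote by $P_v$ the distribution $P$ conditioned
on $\bx[1:|v|]=v$. The word $\bx[-\infty:0]\,\by[1:\infty]$ will be called the
{\it splice} of $\bx$ and $\by$.

\begin{lemma}\label{splice}
There is a word $v$ such that the splice of two independent words with the
distribution $P_v$ belongs to $Y$ with probability greater than $9/10$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ such that $\mu<\gamma^{1-3\varepsilon}$. Choose a word $v$ of
length $h$ with probability $P(v)$, and then choose $\bx,\by$ independently
according to $P_v$. Each of $\bx,\by$ has the distribution $P$. By (\ref{smb})
and the invariance of $P$, with probability tending to 1 as $h\to\infty$ we
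have
$$
P(v)\ge\gamma^{-(1+\varepsilon)h},\quad
P(\bx[a:h])\le\gamma^{-(1-\varepsilon)(h-a+1)},\quad
P(\by[1:b])\le\gamma^{-(1-\varepsilon)b}
$$
for all $a\le0$ and $b>h$.

The splice $\bz$ agrees with $\bx$ up to the position $h$, and with $\by$ from
the position 1 on. So, if $\bz\notin Y$, then $\bz[a:b]\in\M$ for some $a\le0$
and $b>h$. Fix $a,b$ and a value of $\bz[a:b]$ satisfying the above
inequalities, and put $\ell=b-a+1$. The probability of this value is
$$
P(\bz[a:h])\,P(\bz[1:b])/P(\bz[1:h])\le\gamma^{-(1-3\varepsilon)\ell}.
$$
By (\ref{gap}), the sum
$\sum_{\ell>h}\ell\,|\M(\ell)|\gamma^{-(1-3\varepsilon)\ell}$ tends to 0. Thus
$\bz\in Y$ with probability tending to 1, and some $v$ is as required.
\end{proof}

\begin{lemma}\label{site}
There is a finite word $w\notin\F$ such that, with positive probability, all
factors of $\bx[-\infty:0]\,w\,\bx[1:\infty]$ belong to $\F'$.
\end{lemma}

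\begin{proof}
Take $v$ from Lemma~\ref{splice}, and let $\bx,\by,\by'$ be independent with the
distribution $P_v$. The conclusion of Lemma~\ref{distinct} still holds almost
surely. Cut $\by[1:\infty]$ and $\by'[1:\infty]$ into {\it blocks} just before
each occurrence of $v$. By the ergodic theorem, the first $N$ blocks of either
word have the total length $(1+o(1))N/P(v)$. The shift by a fixed number of
blocks preserves $P_v$.

Let $u$ and $u'$ consist of the first $N$ blocks of $\by$ and $\by'$
respectively, and put $p=|uu'|$. Fix $\alpha\in(\beta,\beta')$ such that
$2\alpha$ is not an integer. Let $w$ consist of the first
$\lfloor2\alpha N\rfloor$ blocks of $uu'uu'\cdots$. Almost surely
$|w|/p\to\alpha$, so $w\notin\F$ for large $N$.

The word $\bz=\bx[-\infty:0]\,w\,\bx[1:\infty]$ consists of {\it pieces}: two
halves of $\bx$, several copies of $u$ and $u'$, and a prefix of $u$ or $u'$.
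For large $N$, each piece has length at least $c_2p$, where $c_2>0$ depends only
on $\alpha$. There are $j=\lfloor2\alpha\rfloor+2$ junctions between pieces, of
four kinds: the beginning of $w$, from $u$ to $u'$, from $u'$ to $u$, and the end
of $w$. The two pieces at a junction of a given kind form a factor of a splice
of two independent words with the distribution $P_v$. With probability greater
than $3/5$, all four splices belong to $Y$. We show that in this case $\bz$ has
no factor outside $\F'$, provided $N$ exceeds an almost surely finite bound.

Suppose $f$ is a minimal such factor, and let $\pi$ be its least period, so that
$|f|>\beta'\pi$. Since the splices are in $Y$, the factor $f$ crosses at least
two junctions. Hence $|f|\ge c_2p$. We have $\bz[i]=\bz[i+\pi]$ for all $i$ in an
interval of length $|f|-\pi>(1-1/\beta')|f|$. Divide it into at most $2j+1$
parts, so that each part, and also its translate by $\pi$, lies in a single
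piece. Fix a small $\varepsilon>0$, depending only on $\alpha$ and $\beta'$, and
call a part {\it long} if its length is at least $\varepsilon|f|$. At least one
part is long.

A long part and its translate give equal factors of the words $\bx,\by,\by'$,
within the distance $|f|+p=O(|f|)$ from the origin. By Lemma~\ref{distinct},
for large $N$ they are the same occurrence in the same word. So both lie in
$w$, and $\pi$ is a multiple of $p$. This holds for every long part, and hence
$$
|f|-\pi\le|w|-\pi+(2j+1)\varepsilon|f|.
$$
Since $\pi\ge p$, we get
$|f|/\pi\le(\alpha+o(1))/(1-(2j+1)\varepsilon)<\beta'$, a contradiction.

Thus, for some $N$, with probability at least $1/2$ we have $w\notin\F$ and all
factors of $\bz$ are in $\F'$. As $w$ takes countably many values, one of them
is as required.
\end{proof}

We finish by counting insertions, as in Kesten's pattern theorem for
self-avoiding walks~\cite{Kesten}.

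\begin{proposition}\label{strict}
We have $\gamma(\beta')>\gamma(\beta)$.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{site}, and let $\sigma>0$ be the probability in that
lemma. Fix $r\ge1$ and put $\varepsilon=(1-1/\beta')/(2(2r+1)^2)$. Divide $[1,n]$
into $2r+1$ intervals of almost equal lengths, and let $I_1,\ldots,I_r$ be those
with even numbers. Denote by ${\cal H}(n)$ the set of words $g\in\F(n)$
satisfying the two following conditions:

a) each $I_j$ contains at least $\sigma|I_j|/2$ numbers $i$ such that
$g[1:i]\,w\,g[i+1:n]\in\F'$;

b) no word of length $\lceil\varepsilon n\rceil$ occurs in $g$ twice.

\noindent
By the ergodic theorem and Lemma~\ref{distinct}, for large $n$ the word
$\bx[1:n]$ is in ${\cal H}(n)$ with probability at least $1/2$. Its entropy is
at least $n\log\gamma$. Hence
$$
n\log\gamma\le\log2+\tfrac12\log|{\cal H}(n)|+\tfrac12\log S(n),
$$
and (\ref{poly}) gives $|{\cal H}(n)|\ge\gamma^n/(4K(n+1)^d)$.

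Take $g\in{\cal H}(n)$, choose in each $I_j$ one number from condition a), and
insert $w$ at these $r$ places. We claim that for large $n$ the result is in
$\F'$. Otherwise let $f$ be a minimal factor outside $\F'$, with the least
period $\pi$. By a), it meets at least two inserted copies, so
$|f|\ge n/(2r+1)-1$. The letters at $i$ and $i+\pi$ agree for all $i$ in an
interval of length greater than $(1-1/\beta')|f|$. Remove the at most $2r|w|$
numbers $i$ for which $i$ or $i+\pi$ is an inserted position. At most $2r+1$
intervals remain, and the longest of them contradicts b).

Since $w\notin\F$, every occurrence of $w$ in the result overlaps an inserted
copy. So there are at most $2r|w|$ occurrences, and each result is obtained in
at most $(2r|w|)^r$ ways. Therefore, for every fixed $r$,
$$
|\F'(n+r|w|)|\ge c_r\,n^{r-d}\gamma^n
$$
for some $c_r>0$ and all large $n$. If $\F'$ had the growth rate $\gamma$, this
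would contradict inequality (\ref{poly}) for $\F'$.
\end{proof}

\section{Results}\label{results}

Subsection~\ref{algorithm} proves our first theorem. Note that
$\max(\gamma,1)=\gamma$ for every infinite power-free language.

\begin{theorem}\label{T1}
There is an algorithm which, given $k$, a rational $\beta>1$, one of the
languages $\F_\beta$, $\F^-_\beta$, and a rational $\varepsilon>0$, returns an
interval of length $\varepsilon$ containing $\max(\gamma,1)$, where $\gamma$ is
the growth rate of the language. For every fixed language with $\gamma>1$, its
running time is polynomial in $1/\varepsilon$. In particular,
$\gamma^{\langle k\rangle}$ is computable, uniformly in $k$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\F$ be a power-free language with a growth rate $\gamma>1$.

{\rm a)} There are integers $d\ge0$, $q\ge1$ and positive numbers
$A_0,\ldots,A_{q-1}$ such that
$$
|\F(n)|=\bigl(A_{n\bmod q}+O(1/n)\bigr)\,n^d\gamma^n.
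$$

{\rm b)} The upper bounds obtained by prohibiting only the repetitions of length
at most $m$ converge to $\gamma$ exponentially fast in $m$.

{\rm c)} If the bound of $\F$ is rational, then $|\F(n)|$ can be computed with a
relative error $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$, and a
uniformly distributed word of $\F(n)$ can be generated in expected time
polynomial in $n$.
\end{theorem}

\begin{proof}
Statement a) was proved in Subsection~\ref{order}, and b) is (\ref{rate}). For
c), take $m=O(\log(n/\varepsilon))$ as in (\ref{count}). If $n\le m$, we can list
all words of length $n$. Otherwise the words of $\Lm(n)$ are the walks of length
$n-m$ in a graph with at most $k^m$ vertices. Such walks can be counted and
sampled uniformly by dynamic programming, and their number approximates
$|\F(n)|$ by (\ref{count}). For generation we take $\varepsilon=1/2$ and sample
words of $\Lm(n)$ until one of them belongs to $\F$.
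\end{proof}

\begin{theorem}\label{T3}
Let $k\ge2$ and $\gamma(\beta)>1$. Then for every $\beta'>\beta$
$$
0<\gamma(\beta')-\gamma(\beta)=
\sum_{r\in\mathbb{Q}\cap(\beta,\beta']}\bigl(\gamma(r)-\gamma^-(r)\bigr).
$$
Thus on $[\beta,\infty)$ the growth rate is strictly increasing, is continuous
at all irrational points, and has a dense set of jumps.
\end{theorem}

\begin{proof}
The inequality is Proposition~\ref{strict}. For the equality, note that the
words of length at most $n$ have at most $n^2$ different exponents. So, for any
$b$ and $h$, the languages with bounds slightly greater than $b$ coincide with
$\F_b$ up to the length $h$, and those with bounds slightly less than $b$
coincide with $\F^-_b$. By compactness, $(\beta,\beta']$ splits into finitely
many intervals $(b_1,b_2]$ such that Lemma~\ref{stable} applies, with fixed
constants, to all power-free languages between $\F_{b_1}$ and $\F^-_{b_2}$.

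The fractions with numerators at most $n$ cut $(b_1,b_2]$ into at most $n^2+1$
intervals $(r,r']$. For each of them, $\F_r$ and $\F^-_{r'}$ coincide up to the
length $n$, so $0\le\gamma^-(r')-\gamma(r)\le K_1\theta^n$. Hence
$$
\gamma(b_2)-\gamma(b_1)=\sum_{r'}\bigl(\gamma(r')-\gamma^-(r')\bigr)
+O(n^2\theta^n).
$$
It remains to let $n\to\infty$, noting that $\F_b=\F^-_b$ for irrational $b$.
\end{proof}

For $k\ge3$ outside $\{12,14,\ldots,26\}$, the results quoted in the
introduction show that Theorem~\ref{T2} applies to Dejean words and that
Theorem~\ref{T3} covers the whole range $\beta\ge\varphi_k$. For $k=2$ it covers
$\beta\ge7/3$, by~\cite{KS}. Theorem~\ref{T1} needs no assumption on $k$.

\section{Conclusion}

We have shown that lower bounds converging to $\gamma^{\langle k\rangle}$ can be
computed for every $k$. This confirms the expectation of~\cite{KR} that such
bounds are available for all alphabets, although our algorithm differs from
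theirs. We have not tried to make it practical, and the degree of the
polynomial in its running time depends on the language.

Two questions remain. We expect that $d=0$ and $q=1$ in Theorem~\ref{T2} for
Dejean words, but we have not proved this. It would follow if $1/\gamma$ were a
simple zero of $Q$ and the only zero of that modulus. We also do not know
whether every rational point in Theorem~\ref{T3} gives a positive jump.

\end{document}
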